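\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\title{\large Optimal regularity of American options under regime-switching uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal regularity of the value of a finite-horizon stopping problem for a one-dimensional regime-switching diffusion, with known or uncertain transition rates. The payoff and the locally elliptic coefficients are only measurable. Before maturity the value is locally Lipschitz, and its time derivative exists everywhere and is locally Lipschitz in space and $1/2$-H\"older in time. Thus the value is $C^{3/2}$ in time across the exercise boundary. This is sharp even for Brownian motion with a polynomial payoff. As an application, we extend a theorem of Jacka and Ocejo on the minimal payoff scenario, and we show that their ordering condition on the rates is necessary for its conclusion to hold throughout their class of models.
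\end{abstract}

\section{Introduction}

Let $I\subseteq\R$ be an open interval and $\cS=\{1,\dots,m\}$. Let $a,\mu:I\times\cS\to\R$ be Borel functions such that $a>0$ and $a$, $1/a$, $\mu$ are locally bounded. We consider a regime process $Y$ with values in $\cS$ and a process $X$ satisfying
\begin{equation}\label{eq:X}
X_s=x+\int_0^s a(X_r,Y_r)\,dB_r+\int_0^s\mu(X_r,Y_r)\,dr,\qquad s<\zeta,
\end{equation}
where $B$ is a Brownian motion and $\zeta$ is the exit time from $I$.

The transition rates of $Y$ are known to lie in a nonempty compact set $\cA$ of $Q$-matrices whose rows can be chosen independently of one another. A \emph{scenario} started at $(x,y)$ is a filtered probability space, satisfying the usual conditions, which carries adapted processes $B,X,Y$ as above and a progressively measurable $\cA$-valued process $\pi=(\pi_s)$. We require that $Y$ is c\`adl\`ag, that $Y_0=y$, and that $f(Y_s)-\int_0^s(\pi_rf)(Y_r)\,dr$ is a martingale for every $f:\cS\to\R$. A scenario is denoted simply by $\pi$. For $\alpha\ge0$ and a Borel payoff $g:I\times\cS\to[0,\infty)$, set
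\begin{equation}\label{eq:V}
v(x,y,t;\pi)=\sup_{\tau\le t}E\big(e^{-\alpha\tau}g(X_\tau,Y_\tau)\one_{\{\tau<\zeta\}}\big),\qquad
V(x,y,t)=\inf_\pi v(x,y,t;\pi).
\end{equation}
If $\cA$ consists of one matrix, $V$ is the usual value of an American option with time $t$ to maturity. In general it is the holder's worst-case value. The associated operators are
\begin{equation}\label{eq:LF}
L_y=\tfrac12a^2(x,y)\partial_x^2+\mu(x,y)\partial_x,\qquad
F_y(\xi)=\min_{\pi\in\cA}(\pi\xi)_y-\alpha\xi_y\quad(\xi\in\R^m).
\end{equation}

Jacka and Ocejo \cite[Theorems 2.4 and 3.1]{JO} treat a known rate matrix, locally Lipschitz coefficients and a $\beta$-H\"older payoff. Their result is that the value is locally $\beta/2$-H\"older continuous, and $C^{2,1}$ inside the continuation region. We show that for $t>0$ much more is true, with no regularity of the payoff. The function $V(\cdot,y,\cdot)$ is locally Lipschitz (Theorem \ref{thm:cont}), it is differentiable in $t$ everywhere, and locally
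\begin{equation}\label{eq:main}
|V_t(x,y,t)-V_t(x',y,t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)
\end{equation}
(Theorem \ref{thm:smooth}). The smooth-fit principle also holds. The exponent $\beta$ matters only at $t=0$, up to which $V$ is $\beta$-H\"older in $x$ and $\beta/2$-H\"older in $t$. None of these exponents can be improved (Proposition \ref{prop:sharp}).

The closest earlier results concern a single regime. Lamberton \cite{Lam} proved that the value is continuous for bounded Borel payoffs, under weaker conditions on the coefficients than ours. De Angelis \cite{DeA} proved that $V_t$ is continuous when $g$ is a difference of convex functions and the diffusion coefficient is sufficiently regular. Both papers allow state-dependent discounting. Blanchet, Dolbeault and Monneau \cite{BDM} obtained continuity of the time derivative for time-monotone solutions of the one-dimensional obstacle problem with H\"older coefficients and a nondegenerate right-hand side. De Angelis and Peskir \cite{DP} derived $C^1$ regularity, in any dimension, from regularity of the payoff, the flow and the stopping boundary. For smooth data and a nondegenerate boundary curve, finer results on that curve are available \cite{Fri,DL}. The estimate \eqref{eq:main} gives the sharp modulus of continuity of $V_t$ with no condition on the payoff or the stopping set. To our knowledge it is new in this generality even for Brownian motion.

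Several of our tools are well known. The time derivative is a subsolution, as in the one-phase Stefan problem \cite{CF}; see \cite{PZ} for a related use of difference quotients. We bound it by the usual proof of the local maximum principle \cite[Theorem 9.20]{GT}. Lipschitz estimates by coupling are standard \cite{LR} and are used in \cite{JO}. The additional observation behind \eqref{eq:main} is that one of the two coupled particles can be frozen when it reaches the stopping set. It stays in that set as time runs on, and in one dimension the other particle can still hit it.

We fix a horizon $T>0$ and make one standing assumption:
\begin{center}
\textbf{(A)}\quad $V(\cdot,y,T)$ is locally bounded on $I$ for each $y\in\cS$.
\end{center}
In the setting of \cite{JO}, this follows from their assumption (A1) by the Burkholder--Davis--Gundy inequality. It also holds as soon as $V$ is finite for some longer horizon (Remark \ref{rem:finite}).

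In Section \ref{sec:ext} we ask when the infimum in \eqref{eq:V} is attained by the constant matrix that pushes the volatility down as fast as possible. Theorem 4.7 of \cite{JO}, which builds on \cite{AJO}, gives a sufficient condition on the rates for coefficients of product form. We remove the product form and the regularity assumptions, and we prove a converse.

\section{Continuity of $V$}\label{sec:cont}

We first take a smooth payoff on a bounded interval and prove Lipschitz estimates, in time and then in space, in which the payoff does not appear. An approximation argument transfers them to $V$ and gives Theorem \ref{thm:cont}. The facts about It\^o processes that we need are in Appendix \ref{app:ito}.

We write $u_y=u(\cdot,y,\cdot)$, and $u(x,t)$ for the vector $(u_y(x,t))_{y\in\cS}$. Let $\Lambda=\max\{-\pi[y,y]:\pi\in\cA,\ y\in\cS\}$. With inequalities between vectors read coordinatewise,
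\begin{equation}\label{eq:F}
\begin{aligned}
-(\Lambda+\alpha)\xi_y\le F_y(\xi)&\le\Lambda\max_j\xi_j&&\text{if }\xi\ge0,\\
|F_y(\xi)-F_y(\xi')|&\le(\Lambda+\alpha)\max_j(\xi_j-\xi'_j)&&\text{if }\xi\ge\xi'.
\end{aligned}
\end{equation}
Put $c_y=2/a^2(\cdot,y)$, $b_y=c_y\,\mu(\cdot,y)$ and $p_y=\exp\int b_y$, so that
\[
c_yL_y=\partial_x^2+b_y\partial_x=p_y^{-1}\partial_x(p_y\partial_x).
\]
The diffusion with generator $L_y$ is denoted by $X^y$; it exists up to its exit from $I$ by \cite[Theorem 5.5.15]{KS}. The space $W^{2,1}_2$ consists of the functions $f$ with $f,f_x,f_{xx},f_t\in L^2$. On a bounded rectangle they are continuous up to the boundary.

The following lemma is proved by penalisation in Appendix \ref{app:pen}.

\begin{lemma}\label{lem:exist}
Let $J$ be a bounded open interval with $\bar J\subset I$, and let $0\le\varphi_y\in C^2(\bar J)$ for $y\in\cS$. There are $u_y\in W^{2,1}_2(J\times(0,T))$ such that $\varphi\le u\le\max_{\bar J\times\cS}\varphi$, with $u=\varphi$ if $t=0$ or $x\in\partial J$, and almost everywhere
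\begin{equation}\label{eq:VI}
k_y:=\partial_tu_y-L_yu_y-F_y(u)\ge0,\qquad k_y=0\ \text{ on }\{u_y>\varphi_y\}.
\end{equation}
\end{lemma}

We call any such $u$ a \emph{solution with data} $(J,\varphi)$. For a scenario and a horizon $t$, put
\[
\Delta_s(u)=(\pi_s\xi)_{Y_s}-\min_{\pi\in\cA}(\pi\xi)_{Y_s}\ge0,\qquad\text{where }\xi=u(X_s,t-s).
\]
Apply the It\^o--Krylov formula and the product rule to $\sum_y\one_{\{Y_s=y\}}u_y(X_s,t-s)$. They show that
\begin{equation}\label{eq:mart}
e^{-\alpha s}u(X_s,Y_s,t-s)-\int_0^se^{-\alpha r}\big[\Delta_r(u)-k(X_r,Y_r,t-r)\big]dr
\end{equation}
is a martingale until time $t$ or the exit from $J$. The time $\tau_u=\inf\{s:u(X_s,Y_s,t-s)=\varphi(X_s,Y_s)\}$ comes no later than either of these. Hence, in every scenario,
\begin{equation}\label{eq:lower}
u(x,y,t)\le E\big(e^{-\alpha\tau_u}\varphi(X_{\tau_u},Y_{\tau_u})\big).
\end{equation}

Choose a Borel map $\pi^*:\R^m\to\cA$ such that $\pi^*(\xi)$ attains the minimum in \eqref{eq:LF} for every $y$. For any continuous $u$ there is a \emph{feedback scenario}, in which $\pi_s=\pi^*(u(X_s,t-s))$ as long as this is defined, so that $\Delta_s(u)=0$. To construct it, propose jumps at the times of a Poisson process of rate $\Lambda$, accept them with the appropriate probabilities, and run the diffusions $X^y$ in between.

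In the feedback scenario for a horizon $t'\ge t$, \eqref{eq:mart} shows that the right side of \eqref{eq:lower} is at most $u(x,y,t')$. So $u$ is nondecreasing in $t$. Consequently the closed set $D_y=\{u_y=\varphi_y\}$ satisfies
\begin{equation}\label{eq:down}
(x,t)\in D_y,\quad s\le t\quad\Longrightarrow\quad(x,s)\in D_y.
\end{equation}

Our estimates are stated on the cylinders $Q_r=(x_0-r,x_0+r)\times(t_0-r^2,t_0]$. We always suppose that $r\le1$ and $\bar Q_{7r}\subset J\times(0,T]$, and we put
\[
\omega=\max_y\osc_{Q_{7r}}u_y,\qquad M=\max_y\sup_{Q_{7r}}u_y .
\]
In these estimates $C$ depends only on $m,\Lambda,\alpha$ and on bounds for $a,1/a,|\mu|$ on $[x_0-7r,x_0+7r]\times\cS$.

\begin{proposition}\label{prop:time}
Let $u$ be a solution and $0<h\le r^2$. Then $w_y(x,t)=[u_y(x,t)-u_y(x,t-h)]/h$ satisfies $0\le w_y\le C\omega/r^2$ on $Q_{5r}$.
\end{proposition}

\begin{proof}
The substitution $(x,t)\mapsto(x_0+rx,t_0+r^2t)$ multiplies $\mu$ by $r$, and $\alpha$ and $\cA$ by $r^2$. We may therefore take $r=1$.

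Let $W=\max_yw_y$. Off $D_y$ we have $k_y(x,t)=0\le k_y(x,t-h)$. On $D_y$ we have $w_y=0$ by \eqref{eq:down}, so the derivatives of $w_y$ vanish almost everywhere on $D_y$. By \eqref{eq:F},
\begin{equation}\label{eq:sub}
(\partial_t-L_y)w_y\le(\Lambda+\alpha)W\qquad\text{a.e. in }Q_6.
\end{equation}
Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $Q_5$ and to $0$ near the bottom and the sides of $Q_6$. For $w=w_y$,
\begin{align*}
(\partial_t-L_y)(\chi^8w^2)&=w^2(\partial_t-L_y)\chi^8+2\chi^8w\,(\partial_t-L_y)w-a^2\big(\chi^8w_x^2+16\chi^7\chi_xww_x\big)\\
&\le C\chi^6W^2,
\end{align*}
because the last bracket is at least $-64\chi^6\chi_x^2w^2$.

Let $N=\sup_{Q_6}\chi^8W^2$, which is finite. Apply the It\^o--Krylov formula to $\chi^8w_y^2$ along $(X^y_s,t-s)$, up to the exit from $Q_6$. Krylov's estimate \eqref{eq:krylov} and the identity $\chi^6W^2=(\chi^8W^2)^{3/4}W^{1/2}$ give
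\[
N\le C\|\chi^6W^2\|_{L^2(Q_6)}\le CN^{3/4}\|W\|_{L^1(Q_6)}^{1/2}.
\]
For fixed $x$, the time integral of $w_y$ over $Q_6$ is a difference of two averages of $u_y(x,\cdot)$, so it is at most $\omega$. Thus $\|W\|_{L^1(Q_6)}\le12m\omega$, and $N^{1/2}\le C\omega$.
\end{proof}

\begin{proposition}\label{prop:space}
Let $u$ be a solution. On every time section of $Q_r$, in the sense of distributions,
\[
|\partial_xu_y|\le C(\omega/r+rM),\qquad\partial_x^2u_y\le C(\omega/r^2+M).
\]
\end{proposition}

\begin{proof}
Put $\kappa=\omega/r^2+M$. By \eqref{eq:VI}, \eqref{eq:F} and Proposition \ref{prop:time}, $L_yu_y\le C\kappa$ a.e.\ in $Q_{5r}$. Normalise $p_y(x_0)=1$ and let $S(x)=\int_{x_0}^x1/p_y$, a bi-Lipschitz change of variable. The second derivative of $u_y$ with respect to $S$ is $p_y^2c_yL_yu_y$. Hence $u_y(\cdot,t)-C\kappa S^2$ is a concave function of $S$ for $|x-x_0|<5r$. This holds for almost every $t\in(t_0-25r^2,t_0]$, and then for all such $t$ by continuity.

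This concave function has oscillation at most $C\kappa r^2$, so its slope is at most $C\kappa r$ in absolute value for $|x-x_0|<r$. The first bound follows. The second follows from $\partial_x^2u_y=c_yL_yu_y-b_y\partial_xu_y$.
\end{proof}

We now approximate $g$. Since $X$ hits points, the values of $g$ on null sets matter, and mollification will not do in general.

\begin{definition}\label{def:approx}
Data $(J_n,\varphi_n)$ as in Lemma \ref{lem:exist}, with $J_n\uparrow I$, \emph{approximate} $g$ if:
\begin{enumerate}
\item[(i)] for every scenario started in $J_n\times\cS$, and every stopping time $\tau\le t-1/n$ not exceeding the exit time from $J_n$,
\[
E\big(e^{-\alpha\tau}\varphi_n(X_\tau,Y_\tau)\big)\le v(x,y,t;\pi)+1/n;
\]
\item[(ii)] every continuous majorant of $\liminf_n\varphi_n$ on $I\times\cS$ is a majorant of $g$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:approx}
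There are data approximating $g$ such that
\begin{equation}\label{eq:env}
\varphi_n(x,y)\le\sup\{g(z,y):z\in I,\ |z-x|\le1/n\}.
\end{equation}
If $g$ does not depend on $y$, neither does $\varphi_n$.
\end{lemma}

\begin{proof}
Choose distinct $z_1,z_2,\ldots\in I$ such that, for each $y$, the points $(z_i,g(z_i,y))$ are dense in the graph of $g(\cdot,y)$. Take $J_n\uparrow I$ with $z_1,\dots,z_n\in J_n$. Let $\chi$ be smooth and supported in $(-1,1)$, with $0\le\chi\le1=\chi(0)$, and set
\[
\varphi_n(x,y)=\sum_{i\le n}g(z_i,y)\,\chi\big((x-z_i)/\delta\big).
\]
Here $\delta=\delta_n\le1/n$ is so small that the intervals $[z_i-\delta,z_i+\delta]$, $i\le n$, are disjoint. Then \eqref{eq:env} and (ii) hold.

To obtain (i), let $G=\max_{i\le n,\,y}g(z_i,y)$. Choose $\ell>0$ such that $\ell^2\le1/n$, $G(\Lambda+\alpha)\ell^2\le1/(2n)$ and $[z_i-2\ell,z_i+2\ell]\subset J_n$ for $i\le n$. Take $\delta\le\ell$. If $|X_\tau-z_i|\le\delta$ for some $i\le n$, let $\tau'$ be the earlier of $\tau+\ell^2$ and the first visit to $z_i$ from time $\tau$ on. Otherwise let $\tau'=\tau$. Then $\tau'\le t$.

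Condition on $\cF_\tau$. By Lemma \ref{lem:couple} with $X'\equiv z_i$, the probability that $z_i$ is not reached in time is at most $C\delta$, where $C$ depends on neither $\delta$ nor the scenario. The probability that $Y$ jumps in $(\tau,\tau+\ell^2]$ is at most $\Lambda\ell^2$. Therefore
\[
E\big(e^{-\alpha\tau'}g(X_{\tau'},Y_{\tau'})\one_{\{\tau'<\zeta\}}\big)\ge E\big(e^{-\alpha\tau}\varphi_n(X_\tau,Y_\tau)\big)-G\big(C\delta+(\Lambda+\alpha)\ell^2\big),
\]
and (i) holds once $GC\delta\le1/(2n)$.
\end{proof}

\begin{proposition}\label{prop:conv}
Let $(J_n,\varphi_n)$ approximate $g$, let $u_n$ be solutions with these data, and put $\tilde u_n(x,y,t)=u_n(x,y,t-1/n)$. Then $\tilde u_n\to V$ locally uniformly on $I\times\cS\times(0,T]$. Moreover, every scenario with $\Delta_s(V)=0$ for $s<t\wedge\zeta$ attains the infimum in \eqref{eq:V}.
\end{proposition}

\begin{proof}
By \eqref{eq:lower} and (i), $\tilde u_n\le V+1/n$. Since $V$ is nondecreasing in $t$, (A) shows that the $\tilde u_n$ are locally uniformly bounded. By Propositions \ref{prop:time} and \ref{prop:space} they are locally uniformly Lipschitz. Let $U$ be the locally uniform limit of a subsequence. Then $U\le V$, and $U\ge g$ by (ii).

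Fix $(x,y,t)$ with $t>0$ and a scenario with $\Delta_s(U)=0$ for $s<t\wedge\zeta$, for example the feedback scenario. Put
\[
N_s=e^{-\alpha s}U(X_s,Y_s,t-s)\one_{\{s<\zeta\}},\qquad0\le s<t.
\]
Along the subsequence, $\Delta_s(\tilde u_n)\to0$ uniformly while $(X_s,t-s)$ stays in a compact subset of $I\times(0,T]$. So \eqref{eq:mart} shows that $N$, stopped when $X$ leaves a compact interval, is a supermartingale on $[0,t)$. By Fatou's lemma $N$ itself is a nonnegative supermartingale. It remains one on $[0,t]$ if we set $N_t=\lim_{s\uparrow t}N_s$.

Almost surely $Y$ does not jump at time $t$. By Lemma \ref{lem:left}, almost surely on $\{t<\zeta\}$ there are times $s_j\uparrow t$, $s_j<t$, with $(X_{s_j},Y_{s_j})=(X_t,Y_t)$. Hence the inequality $N_s\ge e^{-\alpha s}g(X_s,Y_s)\one_{\{s<\zeta\}}$ holds at $s=t$ as well as for $s<t$. Optional stopping gives
\[
V(x,y,t)\le v(x,y,t;\pi)\le N_0=U(x,y,t)\le V(x,y,t).
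\]
Thus every subsequential limit equals $V$, and both assertions follow.
\end{proof}

In particular, if $\cA$ consists of one matrix then $v(x,y,t;\pi)=V(x,y,t)$ in every scenario. Our results therefore apply to the value function of \cite{JO}.

\begin{remark}\label{rem:finite}
Assumption (A) holds if $V(x_0,y,T')<\infty$ for one $x_0\in I$, one $T'>T$ and all $y$. To see this, construct $u_n$ with horizon $T'$ and put $\varepsilon=(T'-T)/2$. By \eqref{eq:F} and \eqref{eq:VI}, $e^{-(\Lambda+\alpha)s}u_n(X^y_s,y,T+\varepsilon-s)$ is a supermartingale while $X^y$ stays in $J_n$. As $u_n$ is nondecreasing in time, for large $n$
\[
V(x_0,y,T')+1\ge e^{-(\Lambda+\alpha)\varepsilon}\,P_{x_0}\big(X^y\text{ hits $x$ by time $\varepsilon$ without leaving }J_n\big)\,u_n(x,y,T).
\]
In natural scale $X^y$ is locally a bi-Lipschitz time change of Brownian motion. So the probability is bounded below for $x$ in a compact set, and the $u_n$ are locally uniformly bounded up to time $T$. This was the only use of (A) in the last proof. Hence $\tilde u_n\to V$, and (A) follows.
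\end{remark}

\begin{theorem}\label{thm:cont}
Let $y\in\cS$.
\begin{enumerate}
\item[(a)] The function $V(\cdot,y,\cdot)$ is locally Lipschitz on $I\times(0,T]$. It is also locally semiconcave in $x$: near each point, $V(x,y,t)-Cx^2$ is concave in $x$ for some $C$.
\item[(b)] Suppose that $g$ is locally $\beta$-H\"older in $x$, with $0<\beta\le1$. For each compact interval $K\subset I$ there is a constant $C$ such that, on $K\times[0,T]$,
\[
|V(x,y,t)-V(x',y,t')|\le C\big(|x-x'|^\beta+|t-t'|^{\beta/2}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Use the data of Lemma \ref{lem:approx}. By Proposition \ref{prop:conv}, the bounds of Propositions \ref{prop:time} and \ref{prop:space} hold for $V$, with $\omega$ and $M$ computed from $V$. This proves (a).

For (b), choose $\ell>0$ such that the closed $2\ell$-neighbourhood of $K$ lies in $I$. Let $M'$ bound $\tilde u_n$ there for all large $n$. Let $x\in K$ and $1/n<t\le1\wedge T$. Run $X^y$ from $x$ until the first time $\rho$ at which $\tilde u_n(X^y_s,y,t-s)=\varphi_n(X^y_s,y)$ or $|X^y_s-x|=\ell$. Then $\rho\le t$. By \eqref{eq:VI}, \eqref{eq:F} and \eqref{eq:env},
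\[
\tilde u_n(x,y,t)\le g(x,y)+C\,E\big(|X^y_\rho-x|+1/n\big)^\beta+M'P\big(|X^y_\rho-x|=\ell\big)+\Lambda M't.
\]
Use \eqref{eq:moment} and let $n\to\infty$. We get
\begin{equation}\label{eq:initial}
0\le V(x,y,t)-g(x,y)\le Ct^{\beta/2}\qquad\text{on }K\times[0,T],
\end{equation}
the case $t>1$ being trivial.

Now take the cylinder with $(x_0,t_0)=(x,t)$ and $r=c\sqrt t$, where $c>0$ is small. By \eqref{eq:initial} on a larger interval, $\omega\le Ct^{\beta/2}$. Hence $0\le V_t\le Ct^{\beta/2-1}$ and $|V_x|\le Ct^{(\beta-1)/2}$ wherever these derivatives exist. Integrating the first bound gives the estimate in time. The second gives the estimate in space if $|x-x'|\le\sqrt t$, and \eqref{eq:initial} gives it otherwise.
\end{proof}

\section{Smoothness of $V$}\label{sec:smooth}

In this section we prove \eqref{eq:main} by coupling and show that it is sharp. Let $\hat g(\cdot,y)$ be the upper semicontinuous envelope of $g(\cdot,y)$. For $t>0$ the function $V$ is continuous, so $V\ge\hat g$, and the continuation region
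\[
\cC_y=\{(x,t)\in I\times(0,T]:V(x,y,t)>\hat g(x,y)\}
\]
is relatively open. Derivatives at $t=T$ are one-sided.

\begin{theorem}\label{thm:smooth}
Let $y\in\cS$.
\begin{enumerate}
\item[(a)] The derivative $V_t(\cdot,y,\cdot)$ exists everywhere on $I\times(0,T]$ and vanishes outside $\cC_y$. If $r\le1$ and $\bar Q_{7r}\subset I\times(0,T]$, then on $Q_r$
\[
|V_t(x,y,t)-V_t(x',y,t')|\le\frac{C}{r^3}\Big(\max_j\osc_{Q_{7r}}V(\cdot,j,\cdot)\Big)\big(|x-x'|+|t-t'|^{1/2}\big).
\]
The constant depends only on $m,\Lambda,\alpha$ and on bounds for $a,1/a,|\mu|$ on $[x_0-7r,x_0+7r]\times\cS$.
\item[(b)] In $\cC_y$ the derivative $V_{xx}$ is locally bounded, and $V_t=L_yV+F_y(V)$ for every $t$ and almost every $x$. If $a(\cdot,y)$ and $\mu(\cdot,y)$ are continuous, then $V(\cdot,y,\cdot)\in C^{2,1}(\cC_y)$.
\item[(c)] If $t>0$, $(x,t)\notin\cC_y$ and $\hat g(\cdot,y)$ is differentiable at $x$, then $V_x(x,y,t)=\hat g_x(x,y)$. If $g(\cdot,y)$ is differentiable on $I$, or convex, then $V(\cdot,y,\cdot)\in C^1(I\times(0,T])$.
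\end{enumerate}
\end{theorem}

\begin{proof}
We first prove the estimate in (a) for a solution $u$. By scaling, take $r=1$. Let $0<h\le1$ and let $w=w_y$ be as in Proposition \ref{prop:time}, so that $0\le w\le W\le C\omega$ on $Q_5$. In steps (I)--(IV), $X$ stands for $X^y$.

Start $X$ at $x$, where $(x,t)\in Q_4$. Let $\rho\le1$ be a stopping time up to which $|X-x|\le1$. By \eqref{eq:sub},
\begin{equation}\label{eq:up}
w(x,t)\le E\,w(X_\rho,t-\rho)+C\omega\,E\rho.
\end{equation}
Put $D^h=\{(x,t):(x,t-h)\in D_y\}$. This set is closed and has the property \eqref{eq:down}.

\smallskip
\noindent\textbf{(I).} We claim that $w\le C\omega\sqrt h$ on $D^h\cap Q_3$. Let $(z,t)$ lie in this set. Then $w(z,s)=0$ for $s\le t-h$. For $|x-z|\le1$, apply \eqref{eq:up} at $(x,t-h)$ with the time $\rho=\tau_c\wedge\tau_e$ of Lemma \ref{lem:couple}, taking $X'\equiv z$ and $\ell=1$. This gives
\[
w(x,t-h)\le C\omega|x-z|.
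\]
Next apply \eqref{eq:up} at $(z,t)$, stopping at time $h$ or when $|X-z|=1$. By \eqref{eq:moment},
\[
w(z,t)\le C\omega\big(E|X_\rho-z|+P(\rho<h)+h\big)\le C\omega\sqrt h.
\]

\noindent\textbf{(II).} We prove a reverse form of \eqref{eq:up}. Let $(x,t)\in Q_2$, let $\tau_D=\inf\{s\ge0:(X_s,t-s)\in D^h\}$, and put $\hat X_s=X_{s\wedge\tau_D}$. Let $\rho\le1$ be a stopping time up to which $|\hat X-x|\le1$.

Off $D^h$, both $k_y(x,t-h)$ and $k_y(x,t)$ vanish. So $|(\partial_t-L_y)w|\le C\omega$ a.e.\ in $Q_5\setminus D^h$ by \eqref{eq:F}, and
\[
w(x,t)\ge E\,w\big(\hat X_\rho,t-(\rho\wedge\tau_D)\big)-C\omega\,E\rho.
\]
On $\{\tau_D<\rho\}$ the point $(\hat X_\rho,t-\rho)$ lies in $D^h\cap Q_3$, by \eqref{eq:down}. Since $w\ge0$, step (I) yields
\begin{equation}\label{eq:low}
w(x,t)\ge E\,w(\hat X_\rho,t-\rho)-C\omega\big(E\rho+\sqrt h\big).
\end{equation}

\noindent\textbf{(III).} Let $(x,t),(x',t)\in Q_2$. Take independent copies $X$ and $X'$ started at $x$ and $x'$, and freeze the second as in (II). Lemma \ref{lem:couple} applies to the pair $X,\hat X'$ with $\ell=1$, because it requires only one process to be nondegenerate. Take $\rho=\tau_c\wedge\tau_e$ and subtract \eqref{eq:low} at $(x',t)$ from \eqref{eq:up} at $(x,t)$. The two terminal values agree on $\{\tau_c<\tau_e\}$. Hence
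\[
w(x,t)-w(x',t)\le C\omega\big(P(\tau_e\le\tau_c)+E\rho+\sqrt h\big)\le C\omega\big(|x-x'|+\sqrt h\big).
\]
The same holds with $x$ and $x'$ exchanged.

\smallskip
\noindent\textbf{(IV).} Let $(x,t),(x,t')\in Q_1$ with $\delta=t-t'>0$. Let $Z$ be $X$ or $\hat X$, started at $x$, and let $\rho$ be the earlier of $\delta$ and the first time that $|Z-x|=1$. By (III) and \eqref{eq:moment},
\[
E\,|w(Z_\rho,t-\rho)-w(x,t')|\le C\omega\big(P(\rho<\delta)+E|Z_\rho-x|+\sqrt h\big)\le C\omega\big(\sqrt\delta+\sqrt h\big).
\]
Insert this in \eqref{eq:up} and \eqref{eq:low}. Together with (III), we obtain on $Q_1$
\begin{equation}\label{eq:two}
|w(x,t)-w(x',t')|\le C\omega\big(|x-x'|+|t-t'|^{1/2}+\sqrt h\big).
\end{equation}
By the Arzel\`a--Ascoli argument, $w$ converges uniformly on $Q_1$ along a sequence $h\to0$. The limit satisfies \eqref{eq:two} without the term $\sqrt h$, and its integral over $[t',t]$ is $u_y(x,t)-u_y(x,t')$. So it is the classical derivative $\partial_tu_y$.

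\smallskip
\noindent\textbf{(V).} Now use the data of Lemma \ref{lem:approx}. The functions $\partial_t\tilde u_n$ are locally uniformly bounded and equicontinuous, and $\tilde u_n\to V$. Hence $V_t$ exists, is their locally uniform limit, and satisfies the estimate in (a). If $(x,t)\notin\cC_y$, then $V(x,y,s)=\hat g(x,y)$ for $0<s\le t$, so $V_t(x,y,t)=0$. This proves (a).

Let $R\subset\cC_y$ be a compact rectangle. For large $n$ we have $\tilde u_n>\varphi_n$ on $R$ in regime $y$; otherwise \eqref{eq:env} would give a point of $R$ at which $V\le\hat g$. So on $R$
\[
\partial_x(p_y\partial_x\tilde u_n)=c_yp_y\big(\partial_t\tilde u_n-F_y(\tilde u_n)\big).
\]
When tested against a function of $x$, this identity is continuous in $t$ and passes to the limit. Thus $V_x$ is Lipschitz in $x$, and $V_{xx}=c_y(V_t-F_y(V))-b_yV_x$ for every $t$ and almost every $x$.

If concave functions converge to a function that is differentiable at $x$, then their one-sided derivatives at points $x_n\to x$ converge to its derivative. By Theorem \ref{thm:cont}(a), $V_x$ is therefore jointly continuous on the set where it exists. The formula for $V_{xx}$ now gives (b).

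Finally, let $t>0$ and $(x,t)\notin\cC_y$. Suppose that $\hat g(z,y)\ge\hat g(x,y)+\lambda(z-x)-o(|z-x|)$ for some $\lambda$. This is the case if $\hat g(\cdot,y)$ is differentiable at $x$, or convex. Since $V\ge\hat g$ with equality at $x$, the one-sided derivatives satisfy $\partial_x^-V\le\lambda\le\partial_x^+V$. Semiconcavity gives $\partial_x^+V\le\partial_x^-V$. So $V_x$ exists and equals $\lambda$, and (c) follows.
\end{proof}

\begin{proposition}\label{prop:sharp}
The exponents in Theorems \ref{thm:cont} and \ref{thm:smooth}(a) are optimal. More precisely, let $m=1$, $\alpha=0$ and $X=x+\sqrt2B$, and omit $y$.
\begin{enumerate}
\item[(a)] If $g(x)=(1-x^2)^2$, there are $t_0>0$ and $c>0$ such that $V(0,t)=1$ for $t\le t_0$, while for small $|x|$ and small $\delta>0$
\[
V_t(x,t_0)\ge c|x|,\qquad V(0,t_0+\delta)\ge1+c\,\delta^{3/2}.
\]
\item[(b)] If $g(x)=(1-|x|)^+$, then $V(\cdot,t)$ has a corner at $0$ for every $t>0$.
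\item[(c)] If $g(x)=|x|^\beta\wedge1$, then $V(\cdot,0)=g$ and $V(0,t)\ge ct^{\beta/2}$ for small $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all three cases (A) holds for every $T$.

(a) The closed sets $D(t)=\{x:V(x,t)=g(x)\}$ decrease with $t$. For $t>0$ they lie in $[-1,1]$, since $g''>0$ outside this interval. They are empty for large $t$, since $Eg(x+\sqrt2B_t)\to\infty$ uniformly on $[-1,1]$. Let $t_0=\inf\{t:D(t)=\emptyset\}$.

For $t>t_0$ we have $V_{xx}=V_t\ge0$ on $\R$. By continuity $V(\cdot,t_0)$ is convex. As $g$ is not convex, $t_0>0$, and $D(t_0)=\bigcap_{t<t_0}D(t)$ is nonempty by compactness. The function $V(\cdot,t_0)$ is also even, so
\[
V(x,t_0)\ge V(0,t_0)\ge1\ge g(x)+x^2\qquad\text{for }|x|\le1.
\]
Hence $D(t_0)=\{0\}$. In particular $V(0,t)=1$ and $V_t(0,t)=0$ for $0<t\le t_0$.

If $t_0/2\le t<t_0$ and $x\in D(t)$, Theorem \ref{thm:smooth}(a) gives
\[
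x^2\le V(x,t_0)-V(x,t)\le C|x|(t_0-t).
\]
So for $\kappa=C+1$ these points satisfy $|x|<\kappa(t_0-t)$. In the continuation region $V$, and hence $V_t$, solves the heat equation. Therefore $f(\xi,t)=V_t(\xi+\kappa(t_0-t),t)$ is continuous and nonnegative on $[0,\infty)\times[t_0/2,t_0]$, and it solves $f_t=f_{\xi\xi}-\kappa f_\xi$ in the interior.

Moreover $f(\cdot,t_0/2)>0$ on $[0,\infty)$. Otherwise the strong maximum principle would give $V_t=0$, and so $V=g$, on $(1,\infty)\times(0,t_0/2)$. We may thus compare $f$ with the solution
\[
\varepsilon\,e^{\kappa\xi/2-(1+\kappa^2/4)t}\sin\xi
\]
between $\xi=0$ and the first positive zero of the sine, for small $\varepsilon>0$. By symmetry this gives $V_t(x,t_0)\ge c|x|$ for $|x|\le1$.

For $t>t_0$ the function $V_t$ is a nonnegative solution of the heat equation on the whole line. By It\^o's formula and Fatou's lemma, $V_t(0,t_0+\delta)\ge E\,V_t(\sqrt2B_\delta,t_0)\ge c'\sqrt\delta$ for small $\delta$. Integrate in $\delta$.

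(b) Here $V(0,t)=1$. Let $0<x<1$ and let $H$ be the hitting time of $0$. We have $g(X_\tau)\le g(X_{\tau\wedge H})$, and $g(X_{s\wedge H})$ is a submartingale because $g$ is convex on $[0,\infty)$. By the reflection principle,
\[
V(x,t)\le Eg(X_{t\wedge H})\le1-P(X_t\ge1,\,H>t)=1-P\big(|\sqrt2B_t-1|<x\big)\le1-c(t)x.
\]
Since $V(\cdot,t)$ is even, it has a corner.

(c) Take $\tau=t$.
\end{proof}

\begin{remark}
Theorem \ref{thm:smooth}(a) is specific to one dimension. For planar Brownian motion and $g(x)=|x|^2+\one_{\{x=0\}}$ we have $V(0,t)=\max(1,2t)$, because the origin is polar.
\end{remark}

\section{Extremal payoff scenarios}\label{sec:ext}

By Proposition \ref{prop:conv}, the feedback rates $\pi_s=\pi^*(V(X_s,t-s))$ always attain the infimum in \eqref{eq:V}, as one expects from the theory of games of control and stopping \cite{KZ}. We now ask when constant rates do so.

In this section $g=g(x)$, and $\cA$ consists of the $Q$-matrices with $\pi[i,j]\in A_{ij}$ for $i\ne j$, where the $A_{ij}\subset[0,\infty)$ are nonempty and compact. As in \cite{JO}, the candidate is
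\[
\pi^l[i,j]=\min A_{ij}\quad(j>i),\qquad\pi^l[i,j]=\max A_{ij}\quad(j<i).
\]
It attains the minimum in \eqref{eq:LF} whenever $\xi_1\le\dots\le\xi_m$.

\begin{definition}
A $Q$-matrix $q$ is \emph{well-ordered} if
\[
\sum_{j\ge z}q[y,j]\le\sum_{j\ge z}q[y+1,j]\qquad\text{for all }y<m\text{ and }z\ne y+1.
\]
\end{definition}

Since rows sum to zero, this is equivalent to \cite[Definition 4.1]{JO}. It is the classical criterion for stochastic monotonicity \cite{KK}.

\begin{theorem}\label{thm:suff}
Suppose that, for every $x\in I$, the function $a(x,\cdot)$ is nondecreasing and the matrix $(\pi^l[i,j]/a^2(x,i))$ is well-ordered. Suppose also that one of the following holds:
\begin{enumerate}
\item $\mu/a^2$ does not depend on $y$;
\item $\mu/a^2$ is nonincreasing in $y$, and $g$ is nonincreasing;
\item $\mu/a^2$ is nondecreasing in $y$, and $g$ is nondecreasing.
\end{enumerate}
Then $V$ is nondecreasing in $y$, and $V(x,y,t)=v(x,y,t;\pi^l)$.
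\end{theorem}

\begin{proof}
Case 2 becomes case 3 under $x\mapsto-x$. In case 1 we use the data of Lemma \ref{lem:approx}. In case 3 we take $J_n\uparrow I$ and $\varphi_n(x)=\int g(x-\delta_ns)\chi(s)\,ds$, where $\chi$ is a smooth probability density supported in $(0,1)$ and $\delta_n\downarrow0$ is small enough for this to be defined near $\bar J_n$. Then $\varphi_n$ is nondecreasing, $\varphi_n\le g$, and $\varphi_n\to g$ at continuity points. So these data approximate $g$.

Fix $n$, and let $u$ be a solution with data $(J,\varphi)=(J_n,\varphi_n)$ for the one-point set $\{\pi^l\}$ in place of $\cA$.

In case 3, $u$ is nondecreasing in $x$. Indeed, start $X$ and $X'$ at $x<x'$, with the same chain $Y$ of rates $\pi^l$ and conditionally independent given $Y$. Let $\rho$ be the first of three times: their meeting time, the time $\tau_u$ for $X$, and the time at which $X'$ reaches the right end of $J$. In each case $u(X_\rho,Y_\rho,t-\rho)\le u(X'_\rho,Y_\rho,t-\rho)$, because $\varphi$ is nondecreasing and $\varphi\le u\le\max\varphi$. Now \eqref{eq:mart} gives $u(x,y,t)\le u(x',y,t)$.

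Next we show that $d_y=u_{y+1}-u_y\ge0$. On $\{d_y<0\}$ we have $u_y>\varphi$, so $k_y=0\le k_{y+1}$. Put $q[i,j]=c_i(x)\pi^l[i,j]$. The inequality $c_{y+1}k_{y+1}-c_yk_y\ge0$ then reads
\begin{align*}
c_{y+1}(\partial_t+\alpha)d_y-\partial_x^2d_y-b_{y+1}\partial_xd_y\ge{}&(c_y-c_{y+1})(\partial_t+\alpha)u_y+(b_{y+1}-b_y)\partial_xu_y\\
&+(qu)_{y+1}-(qu)_y .
\end{align*}
The first two terms on the right are nonnegative. Summation by parts gives
\[
(qu)_{y+1}-(qu)_y=\sum_{z=2}^md_{z-1}\sum_{j\ge z}\big(q[y+1,j]-q[y,j]\big).
\]
The inner sums are bounded, and they are nonnegative for $z\ne y+1$. So this expression is at least $-C\sum_jd_j^-$ on $\{d_y<0\}$, where $d^-=\max(-d,0)$. Multiply the inequality by $d_y^-$ and integrate over $J$. Since $d_y=0$ on $\partial J$,
\[
\frac12\frac{d}{dt}\int_Jc_{y+1}(d_y^-)^2+\int_J|\partial_xd_y^-|^2\le C\int_Jd_y^-\Big(|\partial_xd_y^-|+\sum_jd_j^-\Big).
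\]
Sum over $y$ and use Young's and Gronwall's inequalities. As $d_y=0$ at $t=0$, we get $d_y^-=0$.

Thus $\pi^l$ attains the minimum in $F_y(u)$, and $u$ is also a solution for the set $\cA$. By Proposition \ref{prop:conv}, $V$ is nondecreasing in $y$. The constant scenario $\pi^l$ then has $\Delta_s(V)=0$, so by the same proposition it attains the infimum.
\end{proof}

Theorem 4.7 of \cite{JO} is the case of regular data of the product form
\begin{equation}\label{eq:product}
a(x,y)=a_0(x)\sigma(y),\qquad\mu(x,y)=r_0(x)\mu_0(y),\qquad r_0>0.
\end{equation}
There the ordering condition involves only $\sigma$ and $\pi^l$. The next result shows that, when the upward rates are uncertain, no weaker condition on this pair will do.

\begin{theorem}\label{thm:nec}
Let $\sigma:\cS\to(0,\infty)$ be nondecreasing, and suppose that each $A_{i,i+1}$ has at least two points. The following are equivalent.
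\begin{enumerate}
\item[(a)] The matrix $q[i,j]=\pi^l[i,j]/\sigma^2(i)$ is well-ordered.
\item[(b)] $V=v(\cdot\,;\pi^l)$ in every model \eqref{eq:product} that satisfies (A) and one of the cases 1--3.
\end{enumerate}
If (a) fails, then (b) fails already with $I=\R$, constant $a_0$ and $r_0$, $\alpha=0$ and $g(x)=e^{2x}\wedge1$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:suff} shows that (a) implies (b). Suppose that (a) fails. Then there are $i<m$ and $z\ne i+1$ such that the vector $\theta_y=\one_{\{y\ge z\}}$ satisfies
\[
\gamma:=(q\theta)_i-(q\theta)_{i+1}>0.
\]
Put $\lambda_y=2-\theta_y$ and note that $\lambda_i=\lambda_{i+1}$. For $\varepsilon>0$ choose the coefficients so that
\[
L_y=\varepsilon^{-1}\sigma^2(y)\,(\partial_x^2-\lambda_y\partial_x).
\]
With $\alpha=0$ and $g(x)=e^{2x}\wedge1$, this is a model \eqref{eq:product} in case 3.

Let $x<0$ and let $H$ be the hitting time of $0$. In every scenario $X_s\to-\infty$ almost surely. Also $\exp(2X_{s\wedge H})$ is a bounded submartingale and $\exp(X_{s\wedge H})$ is a bounded supermartingale, and both converge to $\one_{\{H<\infty\}}$. Since $g(X_\tau)\le\exp(2X_{\tau\wedge H})$,
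\begin{equation}\label{eq:ruin}
P(H\le t)\le v(x,y,t;\pi)\le P(H<\infty)\le e^x.
\end{equation}

Let $\psi_y(x)=P(H<\infty)$ for the constant rates $\pi^l$. Conditioning on the first jump of $Y$ shows that $\psi$ is a classical solution of
\[
\psi_y''-\lambda_y\psi_y'+\varepsilon(q\psi)_y=0\quad\text{on }(-\infty,0),\qquad\psi_y(0)=1,
\]
and $0\le\psi_y\le e^x$ by \eqref{eq:ruin}. Let $G_\lambda$ be the Green operator of $x+\sqrt2B_s-\lambda s$ killed at $0$. Its kernel is positive and bounded. Dynkin's formula gives
\[
\psi_y=e^{\lambda_yx}+\varepsilon\,G_{\lambda_y}(q\psi)_y.
\]
So $\psi_y(x)\to e^{\lambda_yx}=e^{2x}+\theta_y(e^x-e^{2x})$ as $\varepsilon\to0$. By dominated convergence,
\[
\varepsilon^{-1}(\psi_i-\psi_{i+1})=G_{\lambda_i}\big[(q\psi)_i-(q\psi)_{i+1}\big]\longrightarrow\gamma\,G_{\lambda_i}\big[e^x-e^{2x}\big]>0.
\]
Fix $\varepsilon$ so small that $\psi_i>\psi_{i+1}$ on an open interval $O\subset(-\infty,0)$ containing $-1$.

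Let $\pi'$ be the scenario started at $(-1,i)$ that uses $\pi^l$, except that the rate from $i$ to $i+1$ is raised to $\max A_{i,i+1}$ while $X\in O$. In this scenario the bounded process $\psi_{Y_s}(X_s)$, stopped at $H$, converges to $\one_{\{H<\infty\}}$. Before $H$ its drift is
\[
(\max A_{i,i+1}-\min A_{i,i+1})\,(\psi_{i+1}-\psi_i)(X_s)\,\one_{\{X_s\in O,\,Y_s=i\}}.
\]
This is never positive, and it is negative for small $s$. Hence $P'(H<\infty)<\psi_i(-1)$. By \eqref{eq:ruin}, $v(-1,i,t;\pi^l)\to\psi_i(-1)$ as $t\to\infty$. For all large $t$, therefore,
\[
V(-1,i,t)\le v(-1,i,t;\pi')\le P'(H<\infty)<v(-1,i,t;\pi^l).\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:nec} concerns the class of models as a whole. We do not claim that the ordering is necessary for one given drift and payoff.
\end{remark}

\appendix

\section{Estimates for It\^o processes}\label{app:ito}

Here an \emph{It\^o process} is a process with $dX_s=a_s\,dB_s+\mu_s\,ds$, where $a_s,\mu_s$ are progressively measurable and $|a_s|+|\mu_s|\le\Gamma$. It is \emph{nondegenerate} if also $|a_s|\ge1/\Gamma$. In our applications these bounds hold until an exit time, after which the process may be continued as a Brownian motion. The estimates below also hold conditionally on $\cF_0$.

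For a stopping time $\rho\le\delta\le1$, It\^o's isometry and Chebyshev's inequality give
\begin{equation}\label{eq:moment}
E|X_\rho-X_0|^2\le C\delta,\qquad P\big(|X_\rho-X_0|\ge\ell\big)\le C\delta/\ell^2.
\end{equation}

Let $R$ be a bounded rectangle. The space $W^{2,1}_2(R)$ embeds compactly in $C(\bar R)$, and $f_x\in L^4(R)$ for each of its elements $f$ \cite[Lemma II.3.3]{LSU}. In particular it is closed under products.

We use two results of Krylov \cite[Sections 2.2, 2.3 and 2.10]{Kry}. Let $X$ be nondegenerate, and let $\rho$ be a stopping time such that $(X_s,t-s)\in R$ for $0<s<\rho$. First, for every Borel $f$,
\begin{equation}\label{eq:krylov}
E\int_0^\rho|f(X_s,t-s)|\,ds\le C\|f\|_{L^2(R)},
\end{equation}
where $C$ depends only on $\Gamma$ and the size of $R$. Second, if $f\in W^{2,1}_2(R)$, then It\^o's formula holds for $f(X_s,t-s)$ up to time $\rho$, and its stochastic integral is a martingale. This is the It\^o--Krylov formula. By \eqref{eq:krylov}, inequalities that hold almost everywhere may be used in it.

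\begin{lemma}\label{lem:couple}
Let $X,X'$ be It\^o processes in a common filtration, driven by independent Brownian motions and started at $x,x'$ with $|x-x'|\le4$. Suppose that $X$ is nondegenerate. For $0<\ell\le1$ put
\[
\tau_c=\inf\{s:X_s=X'_s\},\qquad\tau_e=\inf\big\{s:\max\big(|X_s-x|,\,|X'_s-x'|,\,\sqrt s\big)=\ell\big\}.
\]
Then $E(\tau_c\wedge\tau_e)+P(\tau_e\le\tau_c)\le C(\Gamma,\ell)\,|x-x'|$.
\end{lemma}

\begin{proof}
Let $\rho=\tau_c\wedge\tau_e$. Up to time $\rho$ the process $Z=|X-X'|$ stays in $[0,6]$, its drift is at most $2\Gamma$, and $d\langle Z\rangle_s\ge\Gamma^{-2}ds$. For large $\lambda=\lambda(\Gamma)$, the nonnegative process $1-e^{-\lambda Z}$ therefore has drift at most $-c$, where $c=c(\Gamma)>0$. Hence $c\,E\rho\le\lambda|x-x'|$.

The process $\Phi_s=s+(X_s-x)^2+(X'_s-x')^2$ starts at $0$ and has bounded drift up to $\rho$. Thus $\ell^2P(\tau_e\le\tau_c)\le E\Phi_\rho\le C\,E\rho$.
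\end{proof}

\begin{lemma}\label{lem:left}
Let $X$ be a nondegenerate It\^o process and $t>0$. Almost surely there are $s_j<t$ with $s_j\uparrow t$ and $X_{s_j}=X_t$.
\end{lemma}

\begin{proof}
Fix $r<t$ and let $A=\{X_t=\max_{[r,t]}X\}$. For $s\in(r,t)$ close to $t$, put $\xi=(X_t-X_s)/\sqrt{t-s}$. Conditionally on $\cF_s$ we have $|E\xi|\le\Gamma\sqrt{t-s}$, $E\xi^2\ge c$ and $E\xi^4\le C$. Here and below the constants are positive and depend only on $\Gamma$.

H\"older's inequality gives $E|\xi|\ge c$, so $E\xi^-\ge c$ when $t-s$ is small. By the Cauchy--Schwarz inequality, $P(\xi<0\mid\cF_s)\ge c$. Thus $P(A\mid\cF_s)\le1-c$. By continuity of paths $A\in\cF_{t-}$, so $P(A\mid\cF_s)\to\one_A$ as $s\uparrow t$. Hence $P(A)=0$.

The same holds for the minimum. So almost surely, for every rational $r<t$, the path takes values on both sides of $X_t$ during $[r,t)$. The intermediate value theorem completes the proof.
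\end{proof}

\section{Proof of Lemma \ref{lem:exist}}\label{app:pen}

We use the classical penalty method (cf.\ \cite{BL}), with a bounded penalty. Since $p_y$ is Lipschitz and positive on $\bar J$, the operator $L_y$ with domain $H^2\cap H^1_0(J)$ is self-adjoint and nonpositive on $L^2(J,c_yp_y\,dx)$. By the spectral theorem, for $f\in L^2(J\times(0,T))$ the equation $(\partial_t-L_y)z=f$ has a unique solution $z\in W^{2,1}_2$ with zero initial and boundary values, and $\|z\|_{W^{2,1}_2}\le C\|f\|_{L^2}$.

Let $N=\max\varphi$, and let $\Pi$ truncate each coordinate of a vector to $[0,N]$. Choose $\kappa$ with $|L_y\varphi_y|+|F_y(\Pi\xi)|\le\kappa$ for all $x\in\bar J$, $y$ and $\xi$. Put $\chi_\varepsilon(s)=1\wedge(1-s/\varepsilon)^+$. By Picard iteration, the system
\[
(\partial_t-L_y)z_y=L_y\varphi_y+F_y\big(\Pi(z+\varphi)\big)+\kappa\,\chi_\varepsilon(z_y),\qquad y\in\cS,
\]
has a solution $z=z^\varepsilon$ with zero initial and boundary values. The right side is nonnegative on $\{z_y<0\}$. Multiplying by $c_yp_yz_y^-$ and integrating gives $z_y\ge0$.

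The right side is also bounded by $2\kappa$ in absolute value. So along a sequence $\varepsilon\to0$, the functions $z^\varepsilon+\varphi$ converge weakly in $W^{2,1}_2$, and uniformly, to some $u\ge\varphi$. The terms $\kappa\chi_\varepsilon(z_y^\varepsilon)$ are nonnegative and bounded, and they tend to zero pointwise on $\{u_y>\varphi_y\}$. Hence \eqref{eq:VI} holds with $F_y(\Pi u)$ in place of $F_y(u)$.

On $\{u_y>N\}$ the coordinate $(\Pi u)_y$ is maximal, so $(\partial_t-L_y)u_y=F_y(\Pi u)\le0$ there. Multiplying by $c_yp_y(u_y-N)^+$ and integrating gives $u_y\le N$. Thus $\Pi u=u$, and the lemma is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AJO} S. Assing, S. Jacka and A. Ocejo, Monotonicity of the value function for a two-dimensional optimal stopping problem, \emph{Ann. Appl. Probab.} 24 (2014), 1554--1584.

\bibitem{BL} A. Bensoussan and J.-L. Lions, \emph{Applications of Variational Inequalities in Stochastic Control}, North-Holland, 1982.

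\bibitem{BDM} A. Blanchet, J. Dolbeault and R. Monneau, On the continuity of the time derivative of the solution to the parabolic obstacle problem with variable coefficients, \emph{J. Math. Pures Appl.} 85 (2006), 371--414.

\bibitem{CF} L. Caffarelli and A. Friedman, Continuity of the temperature in the Stefan problem, \emph{Indiana Univ. Math. J.} 28 (1979), 53--70.

\bibitem{DeA} T. De Angelis, Stopping spikes, continuation bays and other features of optimal stopping with finite-time horizon, \emph{Electron. J. Probab.} 27 (2022); arXiv:2009.01276.

\bibitem{DL} T. De Angelis and D. Lamberton, A probabilistic approach to continuous differentiability of optimal stopping boundaries, arXiv:2405.16636.

\bibitem{DP} T. De Angelis and G. Peskir, Global $C^1$ regularity of the value function in optimal stopping problems, \emph{Ann. Appl. Probab.} 30 (2020), 1007--1031.

\bibitem{Fri} A. Friedman, Parabolic variational inequalities in one space dimension and smoothness of the free boundary, \emph{J. Funct. Anal.} 18 (1975), 151--176.

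\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JO} S. D. Jacka and A. Ocejo, On the regularity of American options with regime-switching uncertainty, \emph{Stochastic Process. Appl.} 128 (2018), 803--818; arXiv:1309.1404.

\bibitem{KS} I. Karatzas and S. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{KZ} I. Karatzas and I.-M. Zamfirescu, Martingale approach to stochastic differential games of control and stopping, \emph{Ann. Probab.} 36 (2008), 1495--1527.

\bibitem{KK} J. Keilson and A. Kester, Monotone matrices and monotone Markov processes, \emph{Stochastic Process. Appl.} 5 (1977), 231--241.

\bibitem{Kry} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

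\bibitem{Lam} D. Lamberton, Optimal stopping with irregular reward functions, \emph{Stochastic Process. Appl.} 119 (2009), 3253--3284.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, \emph{Ann. Probab.} 14 (1986), 860--872.

\bibitem{PZ} A. Petrosyan and A. Zeller, Boundedness and continuity of the time derivative in the parabolic Signorini problem, arXiv:1512.09173.

\end{thebibliography}

\end{document}
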